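# Monge matrix multiplication below n log n, and the cores of long products

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gawrychowski, Gorbachev and Kociumaka multiply Monge matrices of dimension n and total core size δ in O(n + δ log δ) time. For integer matrices whose core entries have average value U, we give a deterministic word-RAM algorithm with running time O(n + δ√(log δ) + δ log U). In particular, unit-Monge matrices can be multiplied in O(n√(log n)) time, improving Tiskin's O(n log n) bound of 2010. For arbitrary real matrices, we show that a product of any number of factors with total core size N has core size O(N log N). The previous bound lost a factor linear in the number of factors. Finally, we show that the constant 2 in the known core bound for two factors is optimal, even if an additive o(n²) term is allowed.

## 1. Introduction

Matrices are indexed from 0, with row 0 at the top. Intervals consist of integers, and logarithms are binary.

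The *density* of a matrix A at (i,j), for i,j ≥ 1, is A(i−1,j) + A(i,j−1) − A(i−1,j−1) − A(i,j). The matrix is *Monge* if all its densities are nonnegative. Its *core* is the set of nonzero densities with their positions. We write δ(A) for their number and S(A) for their sum. The *condensed representation* of A consists of its core, first row and first column.

The min-plus product is (A⊗B)(i,k) = min_j (A(i,j) + B(j,k)). A product of Monge matrices is Monge [Yao82].

### Previous results

Tiskin [Tis15] multiplied simple unit-Monge matrices, whose densities form permutation matrices, in O(n log n) time. Russo [Rus12] introduced the core size as a parameter for general Monge matrices. Gawrychowski, Gorbachev and Kociumaka [GGK25, Theorems 1.1 and 1.2] proved the following for Monge matrices A and B of sizes p×q and q×r, with δ = δ(A) + δ(B).

* **(G1)** δ(A⊗B) ≤ 2δ.
* **(G2)** The condensed representation of A⊗B can be computed from those of A and B in O(p + q + r + δ log(1+δ)) time.

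To my knowledge these remain the best bounds, and no o(n log n) algorithm was known even for unit-Monge matrices. They are the bounds used in recent work such as [Gor26, MPS26].

The authors of [GGK25] asked whether (G1) can be improved to cδ + Õ(p+q+r) for some c < 2. Their motivation was the weighted range longest increasing subsequence (LIS) problem. That problem has since been solved without bounding cores [Kor26, KM26]. For range LIS with O(log n) query time, the best known preprocessing time is O(n log² n), even without weights [Tis15, GGK25, Kor26].

### New results

The main result improves (G2). We use the standard word RAM, with indices and matrix entries fitting in O(1) words.

**Theorem 1.** Let A and B be integer Monge matrices of sizes p×q and q×r, given in condensed representation. Let δ = δ(A) + δ(B) ≥ 2 and S = S(A) + S(B). The condensed representation of A⊗B can be computed deterministically in time

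$$O\Big(p+q+r+\delta\cdot\min\big\{\log\delta,\ \sqrt{\log\delta}+\log(S/\delta)\big\}\Big).$$

The last term is o(δ log δ) whenever the average core entry is δ^{o(1)}.

**Corollary 2.**

(a) Two n×n simple unit-Monge matrices, given by their permutations, can be multiplied in O(n√(log n)) time. The same holds for condensed n×n integer Monge matrices whose adjacent entries differ by O(1).

(b) A sequence of length n can be preprocessed in O(n log^{3/2} n) time so that the LIS length of any subarray can be returned in O(log n) time.

The next result improves (G1) for unbalanced products and for long products. It holds for arbitrary real entries.

**Theorem 3.**

(a) If A and B are Monge, the inner dimension is q, and β = δ(B) ≥ 1, then

$$\delta(A\otimes B)\le \delta(A)+(q-1)+\beta(\lceil\log\beta\rceil+2).$$

(b) If A₁,…,A_ℓ are conformable Monge matrices with core sizes δ_t ≥ 1, then

$$\delta(A_1\otimes\cdots\otimes A_\ell)\le\sum_{t=1}^{\ell}\delta_t(\lceil\log\delta_t\rceil+4).$$

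For ℓ ≥ 2, the condensed product can be computed with O((n + N log² N) log ℓ) operations, where N = Σδ_t and n is the sum of all dimensions.

Iterating (G1) along a balanced tree gives only O(ℓN). For example, take √n factors of size n×n, each with core size O(n). Then (G1) gives the trivial bound O(n²), while Theorem 3 gives O(n^{3/2} log n).

Finally, we answer the question of [GGK25] in the negative.

**Theorem 4.** For every c < 2 there is an ε > 0 such that, for infinitely many n, some n×n integer Monge matrices satisfy δ(A⊗B) ≥ c(δ(A) + δ(B)) + εn².

**Scope.** Theorem 1 gives no speed-up for two factors with real or polynomially large densities. We also do not speed up the witness oracle of [GGK25].

**Borrowed ideas.** The binary divide-and-conquer with a staircase walk is from [Tis15, GGK25]. Multiway splitting with a coarse grid was used by Koo [Koo24] for massively parallel unit-Monge multiplication. Combining fan-out 2^{√(log n)} with packed subproblems follows Chan and Pătraşcu [CP10]. The table simulation of Turing machines goes back to Hopcroft, Paul and Valiant [HPV75].

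The main new algorithmic step is Lemma 8. It reduces a multiway merge, in linear time, to subproblems with short coordinates and linear total size.

## 2. Envelopes of monotone families

For a function f on a grid [0,a]×[0,b], put

∇f(i,k) = f(i,k) − f(i−1,k) − f(i,k−1) + f(i−1,k−1),

omitting terms with a negative index. The grid points occurring in this expression form the *stencil* of (i,k). We have f(i,k) = Σ_{x≤i, z≤k} ∇f(x,z).

A *mark* of f is a point where ∇f ≠ 0. We store f as the *list* of its marks with their values, and write ‖f‖ for the length of this list. A point is *interior* if i,k ≥ 1, so the interior marks are the core positions. Lists and condensed representations can be converted into each other in linear time.

A *family* is a sequence D₁,…,D_d of functions on a common grid, each nondecreasing in both coordinates. Put P_j = D₁ + … + D_j, with P₀ = 0. The *envelope* of the family is M = max_{0≤j≤d} P_j. Let W(x) be the smallest maximizing index at x. Thus, if u = W(x), then

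$$\sum_{t<\tau\le u}D_\tau(x)>0\ \text{ for } t<u,\qquad \sum_{u<\tau\le t}D_\tau(x)\le 0\ \text{ for } t>u.\tag{1}$$

The first inequality persists when x increases, so W is nondecreasing in both coordinates. The sets Ω_t = {x : W(x) ≥ t} are therefore closed under increasing either coordinate, and

$$M=\sum_t D_t\,\mathbf 1_{\Omega_t}.\tag{2}$$

**Products are envelopes.** Given Monge matrices A and B, define D_j(i,k) = A(i,j−1) + B(j−1,k) − A(i,j) − B(j,k) for 1 ≤ j < q. Writing [·] for an indicator, we have

$$D_j(i,k)=D_j(0,0)+\sum_{x\ge1}|\nabla A(x,j)|\,[i\ge x]+\sum_{z\ge1}|\nabla B(j,z)|\,[k\ge z].\tag{3}$$

So the D_j form a family, and (A⊗B)(i,k) = A(i,0) + B(0,k) − M(i,k). The index W(i,k) is the smallest index attaining the minimum in the product.

Part (c) of the following lemma extends the idea behind (G1) to all families.

**Lemma 5.**

(a) If W(i,k−1) < W(i,k), then some D_t with W(i,k−1) < t ≤ W(i,k) has a mark in column k.

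(b) Let v = (i,k) be interior, and let a = W(i−1,k−1). If no D_t with a < t ≤ W(v) has a mark in column k, then ∇M(v) = ∇P_a(v).

(c) ‖M‖ ≤ 5 Σ_t ‖D_t‖.

*Proof.* A function with no mark in column k is identical on columns k−1 and k.

(a) By (1), the sum of the indicated functions is nonpositive at (i,k−1) and positive at (i,k).

(b) By (a), W(i−1,k) = a and W(i,k−1) = W(v). The function P_{W(v)} − P_a is identical on columns k−1 and k. Substituting into ∇M(v) gives the claim.

(c) Let v = (i,k) be a mark of M but of no D_t. Then v is interior. Indeed, at the origin all D_t would vanish, and at any other boundary point all D_t would be constant on the stencil.

Suppose first that W(i−1,k) ≤ W(i,k−1). By (b), some D_t with W(i−1,k−1) < t ≤ W(i,k) has a mark in column k. By our supposition, either W(i−1,k−1) < t ≤ W(i,k−1) or W(i−1,k) < t ≤ W(i,k). So i is the first row of Ω_t in column k−1 or in column k. Each mark of D_t therefore accounts for at most two such points v.

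The case W(i−1,k) > W(i,k−1) is symmetric and contributes two more points per mark. Adding the marks of the D_t themselves gives the bound. ∎

**Grouping.** Split a family into consecutive groups with sums T_g and envelopes E_g. The function T_g − E_g is a minimum of suffix sums, so it is nondecreasing. Define the *derived family* by

$$D'_1=E_1,\qquad D'_g=(T_{g-1}-E_{g-1})+E_g\quad(g\ge2).\tag{4}$$

Its g-th prefix sum is T₁ + … + T_{g−1} + E_g. Hence it has the same envelope as the original family.

Call a family *U-bounded* if it is integer-valued and its sum increases by at most U between adjacent grid points. Subfamilies of a U-bounded family are U-bounded. So is the derived family, whose sum is the original sum minus the nondecreasing function T_g − E_g of the last group.

**The staircase walk.** Cut the grid into a rectangular array of *tiles*, with adjacent tiles sharing their boundary points. Let Ω be closed under increasing either coordinate. Call a rectangle *mixed* if it meets both Ω and its complement.

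Start at the bottom-left tile and repeat the following step until the walk leaves the grid.

* If the top-right corner of the current tile is in Ω, then all tiles to its right in the same row lie inside Ω. Move up.
* Otherwise, all tiles above it in the same column lie outside Ω. Move right.

Every tile is either visited or classified by one of these steps. In particular, all mixed tiles are visited. An unvisited tile lies inside Ω exactly when a tile to its left in the same row was visited. It lies outside Ω exactly when a tile below it in the same column was visited.

## 3. The multiplication algorithm

Throughout this section, m exceeds a sufficiently large constant and 1 ≤ U ≤ m. Set

$$K=2^{\lceil\sqrt{\log m}\rceil},\qquad s=K^3,\qquad L=K^5,\qquad \lambda=1+\frac{\log U}{\sqrt{\log m}}.$$

Note that log m ≤ K. The *size* of a family is Σ_t (1 + ‖D_t‖).

### 3.1 Small instances

**Lemma 6.** There is a fixed multitape Turing machine with the following property. Given a family of size N, consisting of at most L integer functions on [0,L]² with absolute values at most V ≥ L, it computes the list of the envelope in O(N log L log V) steps.

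*Proof.* Each record (a position and a value) has O(log V) bits. Records can be copied, compared and added in O(log V) steps, so it suffices to use O(N log L) sequential record operations.

Keep every list in two orders:

* by decreasing row, then increasing column;
* by increasing column, then decreasing row.

The input lists are put in these orders by merge sort. This costs O(N log L) record operations, since N = O(L³). Sums and differences of functions are then computed by merging lists.

We claim that, for a nondecreasing function D, both lists of D⁺ = max(D,0) can be computed with O(1 + ‖D‖) record operations.

Apart from row 0 and column 0, ignore all rows and columns without marks of D. They repeat their predecessors in both D and D⁺. The marks of D⁺ in row 0 and column 0 are found by prefix sums. If any interior points remain, run the staircase walk on the unit tiles of the reduced grid, with Ω = {D > 0}.

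During the walk, maintain the values of D at the four corners of the current tile. One scan initializes them. A move up needs two prefix sums of one row of ∇D, and a move right needs two prefix sums of one column. Each row and each column is needed at most once, in the order in which it is stored.

At a visited tile, compute ∇D⁺ from the four corner values. These records are generated in an order consistent with both list orders. At an unvisited tile, ∇D⁺ equals ∇D if the tile is inside Ω, and is 0 otherwise. By the classification rules of the walk, either list of D can be filtered in one simultaneous scan with the transcript of the walk. Merging the resulting lists proves the claim.

Now proceed bottom-up, keeping the sum T and the envelope E of every group. A single function D has T = D and E = D⁺. Two adjacent groups combine by

T = T₁ + T₂, E = E₁ + (T₁ − E₁ + E₂)⁺.

The argument of the positive part is nondecreasing, as in (4). Each pair of groups is copied to work tapes and processed there. There are O(log L) rounds, and by Lemma 5(c) each handles O(N) records. ∎

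**Lemma 7.** After O(m) preprocessing time, the envelope of any KU-bounded family of size N, with at most L functions on [0,L]², can be computed in O(λN) time on the word RAM.

*Proof.* We first shorten the values. Put h_j = P_j(0,0), h* = max_j h_j and Z = 2LKU. Everywhere on the grid, 0 ≤ P_j − h_j ≤ Z.

Replace h_j by h′_j = max(h_j, h* − Z), shifting P_j by the same amount. Every raised function remains at most h* ≤ M, so the maximum of the P_j is unchanged. Then subtract h′₀ from all P_j. These changes add a constant to each D_t and subtract h′₀ from the envelope. The new functions have absolute values at most 2Z.

By Lemma 6, the Turing machine solves the new instance in

O(N √(log m) · (√(log m) + log U)) = O(λN log m)

steps.

To simulate the machine, pack its tapes into blocks of b = ⌊ε log m⌋ cells. The next b steps depend only on the state, the offsets of the heads, and the three blocks around each head. For a small enough constant ε > 0, a table of all outcomes can be built in O(m) time. One lookup then simulates b steps.

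Records have O(log m) bits, so each is packed or unpacked in O(1) time. The output has O(N) records by Lemma 5(c). ∎

### 3.2 The multiway merge

**Lemma 8.** Let L ≤ n ≤ m. Given the table of Lemma 7, the envelope of a U-bounded family of at most K functions on [0,n]², of size O(n), can be computed in O(λn) time.

*Proof.* By repeating the last row and column, assume that L divides n. Cut the grid into *tiles* of side s and *blocks* of side L. All sorting below is done by radix sort, in O(n) total time.

**Step 1: locate every Ω_t to within a tile.** For each function D_τ and each tile row [i−s,i], sort the marks in rows (i−s,i] by column and store their prefix sums. A binary search then gives D_τ(i,k) − D_τ(i−s,k) in O(log m) time. Do the same for tile columns. Also compute all function values at the corners of the bottom-left tile.

For each t, run the staircase walk for Ω_t on the tiles. Maintain the values of all the functions at the corners of the current tile. These values determine W at the corners, and hence determine the next move and whether the tile is mixed.

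Each move costs O(K log m). The total cost is O(K · (n/s) · K log m) = O(n).

**Step 2: define a local family in each block.** Fix a block Q, and let a and b be the values of W at its top-left and bottom-right corners. Then Q is mixed for Ω_t exactly when a < t ≤ b.

For such t, let R_t = [i_t,i′_t]×[k_t,k′_t] be the bounding box of the tiles of Q that are mixed for Ω_t. Such tiles exist because adjacent tiles share points. The walks supply all these boxes. Each walk enters at most 2n/L blocks, so there are at most 2Kn/L boxes overall.

Let π_t : Q → R_t move each coordinate to the nearest value in the corresponding interval. Define

F_t = D_t ∘ π_t  (a < t ≤ b).

These functions form a KU-bounded family on Q. Let M_Q be its envelope, and let W_Q be its smallest maximizer, indexed in [a,b]. If a = b, then M_Q = 0 and the algorithm never handles Q.

*Claim: W_Q = W on Q.*

A tile row [i−s,i] of Q contains a mixed tile exactly when row i of Q meets Ω_t and row i−s of Q is not contained in Ω_t. So, among the rows of Q whose index is a multiple of s:

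* i_t is the last one disjoint from Ω_t, or the top row of Q if there is none;
* i′_t is the first one contained in Ω_t, or the bottom row of Q if there is none.

The same description holds for columns. It has two consequences:

(i) x ∈ Ω_t if and only if π_t(x) ∈ Ω_t.

(ii) π_t(x) ≤ π_{t′}(x) coordinatewise whenever t ≤ t′.

For (i), move one coordinate at a time. If the row of x is moved down to i_t, both rows are disjoint from Ω_t within Q. If it is moved up to i′_t, both are contained in Ω_t within Q. Columns behave in the same way. For (ii), the sets Ω_t shrink as t grows, so all four endpoints of R_t are nondecreasing in t.

Suppose that t := W_Q(x) > W(x). Put y = π_t(x) and u = W(y). By (i), a ≤ u < t. By (ii) and (1),

$$\sum_{u<\tau\le t}F_\tau(x)\le\sum_{u<\tau\le t}D_\tau(y)\le0.$$

This contradicts (1) for the local family.

Suppose instead that t := W_Q(x) + 1 ≤ W(x). Again put y = π_t(x) and u = W(y). Now t ≤ u ≤ b, and

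$$\sum_{t\le\tau\le u}F_\tau(x)\ge\sum_{t\le\tau\le u}D_\tau(y)>0.$$

This also contradicts (1) for the local family, and the claim follows.

By the claim and (2),

$$M_Q=\sum_{a<t\le b}F_t\,\mathbf 1_{\Omega_t}\quad\text{on }Q.\tag{5}$$

**Step 3: build and solve the local families.** Regard Q as a grid of its own. The list of F_t consists of the nonzero items among the following:

* the marks of D_t in (i_t,i′_t]×(k_t,k′_t];
* in the first column of Q, the value Σ_{z≤k_t} ∇D_t(i,z) for each row i ∈ (i_t,i′_t];
* the analogous values in the first row of Q;
* at the top-left corner of Q, the value D_t(i_t,k_t).

The last value is obtained by subtracting the first-column values from D_t(i′_t,k_t). The walk computed D_t(i′_t,k_t) at its first mixed tile in Q.

Store the marks of each D_t sorted by row and then by column, with prefix sums. For a given box, handle the s rows of its lowest tile row by binary search. This takes O(s log m) time plus the number of marks copied. Handle all its other rows by scanning their marks.

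The walk never moves down. So if a row belongs to the ranges (i_t,i′_t] of several boxes of the same t, it lies in the lowest tile row of all but the first of them. Each mark is therefore scanned at most once. It is also copied at most once. Columns are handled symmetrically, with binary searches in the leftmost tile column.

The total construction time, and hence also the total size of the local families, is

O(n + (Kn/L) · s log m) = O(n).

Group the lists by block and apply Lemma 7. This computes all M_Q in O(λn) time.

**Step 4: assemble M.** The stencil of each grid point v lies in a unique tile, which lies in a unique block Q. Call v *t-boxed* if this tile lies in the box R_t of Q. We claim that

$$\nabla M(v)=\nabla M_Q(v)+\sum_{t:\ v\in\Omega_t,\ v\text{ not }t\text{-boxed}}\nabla D_t(v).\tag{6}$$

The stencil of v is the same in Q as in the whole grid, so we may compare (2) and (5) term by term.

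If v is t-boxed, then F_t = D_t on its stencil, and the two terms agree.

If v is not t-boxed, its tile is not mixed for Ω_t. The term of (2) then contributes [v ∈ Ω_t]·∇D_t(v). The term of (5), if present, contributes 0. Indeed, a tile above or to the left of R_t lies outside Ω_t. A tile below or to the right of R_t lies inside Ω_t, and there π_t identifies the two rows or the two columns of the stencil, so ∇F_t(v) = 0. This proves (6).

The tiles, and likewise the blocks, that a walk visits in any one row are consecutive. So one pointer per tile row and per block row, for each t, lets us test both conditions in the sum in (6) in O(1) time. Collect the contributing marks of all M_Q and D_t, sort them, and add values at equal positions. This takes O(n) time. ∎

### 3.3 Proof of Theorem 1

Let U = ⌈S/δ⌉. If U > δ, or δ is below a suitable constant, use (G2). Otherwise we compute the envelope M of the family (3) as follows.

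**Normalization.** Split every step term v·[i ≥ x] or v·[k ≥ z] in (3) into ⌈v/U⌉ terms of the same form, with integer weights at most U. Call these *row atoms* and *column atoms*, and call x or z the *threshold* of the atom. The number m of atoms satisfies δ ≤ m ≤ δ + S/U ≤ 2δ.

Number the atoms 1,…,m in order of the index j of their function, and let v_t be the weight of atom t. Let m_j be the number of atoms in D₁,…,D_j. For 0 ≤ t ≤ m put

h_t = max{P_j(0,0) : m_j = t},

with h_t = −S if there is no such j. Note that h₀ ≥ 0.

Give the row atoms distinct ranks 1,2,… in order of threshold, breaking ties arbitrarily. Rank the column atoms in the same way. Let r_t be the rank of atom t. On [0,m]², define

G_t(i,k) = h_t − h_{t−1} + v_t·[i ≥ r_t]

for a row atom, and use [k ≥ r_t] instead for a column atom. Since the ranks of each kind are distinct, this family is U-bounded. Let M_G be its envelope.

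Let ρ(i) count the row atoms with threshold at most i, and let κ(k) count the column atoms with threshold at most k. Then

M(i,k) = h₀ + M_G(ρ(i), κ(k)).

Indeed, the right side is the maximum over t of h_t plus the weight of those atoms among the first t that are active at (i,k). The indices t = m_j give max_j P_j(i,k). Every other index gives at most −S + S = 0 ≤ h₀.

So the list of M is obtained from that of M_G by replacing ranks with thresholds (keeping 0 as 0), adding coincident values, and adding h₀ at the origin. These conversions take O(p + q + r + δ) time.

**Recursion.** Build the table of Lemma 7 once. A subproblem is a run of n consecutive functions G_t, with their ranks renumbered into [1,n]. If n ≤ L, apply Lemma 7.

Otherwise, split the run into K groups of nearly equal length. A scan in rank order renumbers the ranks in all groups in O(n) time. Compute the envelopes of the groups recursively and translate their marks back. Then form the derived family (4). It is U-bounded, and by Lemma 5(c) it has size O(n). Lemma 8 computes its envelope in O(λn) time.

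There are O(log m / log K) = O(√(log m)) levels, each costing O(λm). The total is O(m√(log m) + m log U), which is the claimed bound. ∎

### 3.4 Proof of Corollary 2

If S = O(n), then δ ≤ S and δ log(S/δ) = O(S). So Theorem 1 gives O(n√(log n)) time for matrices of dimension O(n).

(a) The core sum of a matrix telescopes to a signed sum of its four corner entries. It is therefore O(n) in both cases.

(b) After sorting the input, the algorithm of [GGK25, Appendix B] computes the condensed matrix of all range LIS lengths by a balanced binary recursion. A call of size n performs O(n) work and one product of (n+1)×(n+1) integer Monge matrices, each with core sum at most 2n. With Theorem 1, the recursion takes O(n log^{3/2} n) time. A range-sum structure on the resulting core is built in O(n log n) time and returns any entry in O(log n) time [GGK25, Fact 4.1]. ∎

## 4. Long products: proof of Theorem 3

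We use the fact that passing to a submatrix cannot increase the core size. This holds because the densities of a submatrix are sums of the original densities over disjoint rectangles.

### Part (a)

Let C = A⊗B. Delete every column of B that differs from its predecessor by a constant. The corresponding column of C has the same property, so δ(C) is unchanged. Where several core entries lie between two consecutive columns of B, insert intermediate columns that apply these entries one at a time. This cannot decrease δ(C).

We may therefore assume that B has columns 0,…,β, with exactly one core position (y_k,k) for each k ≥ 1. In the family (3), only D_{y_k} has a mark in column k, and no P_j has an interior mark. Lemma 5(a) and (b) give

$$W(i,k-1)<W(i,k)\ \Longrightarrow\ W(i,k-1)<y_k\le W(i,k),\tag{7}$$

$$(i,k)\text{ is a core position of }C\ \Longrightarrow\ W(i-1,k-1)<y_k\le W(i,k).\tag{8}$$

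Let V_k be the set of values of W in column k. For a core position (i,k) of C, put j = W(i−1,k) and j′ = W(i,k). By (8), there are three cases.

**Case 1: j = j′.** Fix the row i. Put φ(u) = A(i,u) − A(i−1,u) and ψ(k) = C(i,k) − C(i−1,k). Both functions are nonincreasing, and they drop exactly at the core positions of A and C, respectively, in row i.

In this case ψ(k) = φ(j). Moreover, ψ(k) < ψ(k−1) ≤ φ(W(i−1,k−1)). So different such positions in row i give different values of φ, none of which is its maximum. Their number is at most the number of core positions of A in row i. This case contributes at most δ(A).

**Case 2: j < y_k ≤ j′.** By monotonicity of W, this happens at most once in each column. This case contributes at most β.

**Case 3: y_k ≤ j < j′.** We show that j ∈ V_k ∖ V_{k−1}. Suppose that W(x,k−1) = j for some row x. By (8), W(i−1,k−1) < j, so x ≥ i. Then W(x,k) ≥ j′ > W(x,k−1) ≥ y_k, contradicting (7).

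The pair (j,k) determines i, since i−1 is the last row in which column k of W has value j. It remains to count the pairs (j,k) with j ≥ 1 and j ∈ V_k ∖ V_{k−1}.

At most q−1 of these pairs are first appearances of j. Call each of the others a *return*. For a return, let k₀ ≤ k−2 be the last earlier index with j ∈ V_{k₀}.

Bisect [0,β] recursively. An interval [a,b] with b−a ≥ 2 splits into [a,μ] and [μ,b], where μ = ⌊(a+b)/2⌋. Assign each return to the smallest interval containing [k₀,k]. Then k₀ < μ < k, so j ∉ V_μ. Returns assigned to the same interval have different indices j.

*Claim: if returns of j < j′ are both assigned to [a,b], then one of y_{a+1},…,y_b lies in (j,j′].*

Suppose not. Then, within columns [a,b], the functions D_t with j < t ≤ j′ depend only on the row. Choose points with W(i,k₀) = j and W(i′,k′) = j′, where a ≤ k₀ < μ < k′ ≤ b.

By (1), P_{j′} − P_j is nonpositive in row i and positive in row i′, within these columns. Hence i < i′, and monotonicity gives j ≤ W(i,μ) ≤ j′. For each u ∈ (j,j′], we have P_u − P_j ≤ 0 at (i,k₀), and hence also at (i,μ). So W(i,μ) = j. This contradicts j ∉ V_μ and proves the claim.

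By the claim, [a,b] receives at most b−a+1 returns. There are β−1 intervals that split. They lie on ⌈log β⌉ levels, and the lengths on each level sum to at most β. So there are at most β⌈log β⌉ + β returns. Adding the three cases proves (a).

### Part (b)

First shrink the inner dimensions, as in the compression lemma of [GGK25]. For two consecutive factors, suppose that a function D_j in (3) is constant. Then one of the inner indices j−1 and j is never better than the other. We can delete it from both factors without changing their product.

Deletions do not increase core sizes. When no deletion is possible, the inner dimension q_t between A_{t−1} and A_t satisfies q_t − 1 ≤ δ_{t−1} + δ_t.

If some factor now has an empty core, it is the sum of a row function and a column function. Then so is the whole product, whose core is empty. Otherwise, multiply from left to right and apply (a) at each step. The core size of the product is at most

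$$\delta_1+\sum_{t\ge2}\Big(\delta_{t-1}+\delta_t+\delta_t(\lceil\log\delta_t\rceil+2)\Big)\le\sum_t\delta_t(\lceil\log\delta_t\rceil+4).$$

To compute the product, apply (G2) along a balanced binary tree. The matrices on one level are products of disjoint runs of factors, so their total core size is O(N log N). Each level therefore costs O(n + N log² N), and there are O(log ℓ) levels. ∎

## 5. The constant 2 is optimal: proof of Theorem 4

**A gadget.** Fix an integer d ≥ 2. On [0,d]×[0,2], consider the family G₀,…,G_{d+1} given by

* G₀(x,z) = −d + 2d·[z ≥ 1],
* G_t(x,z) = −1 + 2·[x ≥ t] for 1 ≤ t ≤ d,
* G_{d+1}(x,z) = −d + 2d·[z ≥ 2].

The middle d functions have largest prefix sum x and total 2x − d. So the envelope equals 0, d + x and d + 2x in columns 0, 1 and 2. It has 2d interior marks.

Write G_t(x,z) = −w_t + e_t(x) + f_t(z), where w_t ∈ {1,d} and e_t(0) = f_t(0) = 0. Together, e_t and f_t have exactly one step, of height 2w_t. Thus G_t takes only the values ±w_t.

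**A periodic version.** Let Π = d + 2. Define a nondecreasing function g_t on the nonnegative integers by

* g_t(z) = f_t(z) for 0 ≤ z ≤ 2,
* g_t(2+x) = f_t(2) + e_t(x) for 0 ≤ x ≤ d,
* g_t(y+Π) = g_t(y) + 2w_t.

It has one step per period. For an integer σ, let *band σ* be the family

H_t^σ(i,k) = g_t(i) + g_t(k) − f_t(2) − w_t − 2σw_t  (0 ≤ t ≤ d+1).

Consider the square (uΠ,vΠ) + [0,Π]². It contains two special rectangles: the translates of [2,Π]×[0,2] and of [0,2]×[2,Π]. On the first, H_t^σ equals G_t + 2w_t(u+v−σ). On the second, it equals the transpose of that function.

**The matrices.** Let η ≥ 1 and h = dη, and work on the grid [0,hΠ]². Concatenate the η bands σ = h−η,…,h−1 in increasing order. Append zero functions until the family has hΠ members, and let M be its envelope.

Each member is a nondecreasing row function plus a nondecreasing column function. Let −A(i,j) be the sum of the first j row functions, and let −B(j,k) be the sum of the first j column functions. Then A and B are n×n integer Monge matrices, with n = hΠ + 1, and A⊗B = −M. Each step of a row or column function gives exactly one core entry, so

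δ(A) + δ(B) = η(d+2)·2h = 2d(d+2)η².

Fix one of the bands σ and a square with u + v = σ. On its two special rectangles, all functions of earlier bands are positive and all functions of later bands are negative. On these rectangles, M is therefore the gadget's envelope, or its transpose, plus the sum of the earlier bands. That sum has no interior marks, so the square contains at least 4d core positions of A⊗B.

Each band has σ + 1 > h − η such squares. Hence

δ(A⊗B) ≥ 4dη(h−η) = 4d(d−1)η².

Given c < 2, choose d with 2(d−1) > c(d+2). Then δ(A⊗B) − c(δ(A) + δ(B)) is at least a positive constant times η². Since n = d(d+2)η + 1, the theorem follows. ∎
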